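\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[left=3.5cm,right=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\scrP}{\mathscr{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\MP}{\mathcal{MP}}
\newcommand{\pZ}{\mathcal{Z}^{\circ}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\rr}{\mathbf{r}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\relint}{relint}

\begin{document}

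\title[Almost-valuative invariants: A pointwise proof]
{The Faustini--Vargas formula for split matroids: A pointwise proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Faustini and Vargas that evaluates an
almost-valuative invariant on a connected split matroid in terms of a
hypersimplex, cuspidal matroids, and modular pairs of cyclic flats.
Whether a face contributes to the correction in a hyperplane-cut formula can be
tested at a single point, by asking for a segment through it that leaves the
hyperplane. After this observation, one linear inequality settles how the cuts
interact. The symmetry of the error term, and its dependence on four
parameters, come from the case of two cuts and require no enumeration of faces.
The argument treats the $f$-vector and the \texttt{cd}-index at once.
\end{abstract}

\maketitle

\section{Introduction}
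\label{sec:Introduction}

Many matroid invariants are \emph{valuative}: they obey inclusion-exclusion when
the base polytope $\scrP(M)$ is subdivided into matroid polytopes.
This is especially useful for the \emph{split matroids} of Joswig and
Schr\"oter~\cite{JS17}, a class that contains all paving matroids.
The polytope of a connected split matroid is what remains of the hypersimplex
$\Delta_{k,n}$ after removing non-overlapping caps, one for each proper cyclic
flat. Removing a single cap gives a \emph{cuspidal matroid}, and Ferroni and
Schr\"oter~\cite{FS24} showed that the effects of the caps on a valuative
invariant simply add up.

Face numbers are not valuative. Nevertheless, Ferroni and
Schr\"oter~\cite{FS25} found that the same additive formula holds for the
$f$-vector, up to one error term for each modular pair of cyclic flats.
Faustini and Vargas~\cite{FV25} extended this to the \texttt{cd}-index
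of~\cite{BK91}, using Kim's formula~\cite{Kim10} for a polytope cut by a
hyperplane. They went on to treat every invariant with a cut formula of that
shape, and called such invariants \emph{almost-valuative}.

The proof in \cite{FV25} performs the cuts one at a time, and compares each of
them with the same cut made in $\Delta_{k,n}$. We keep this scheme and replace
the comparison, which is where the work lies. In \cite{FV25} it rests on a
sequence of results on sign vectors and triple intersections, followed by a
matching between the faces of two different polytopes. The error terms are then
studied through products of hypersimplices, and their symmetry is read off from
an explicit count. Here the comparison is made at one point at a time, where it
has only two cases, and the properties of the error terms are formal
consequences of it.

\subsection*{Results and structure of the paper}
Section~\ref{sec:Cutting} recalls almost-valuative invariants. We let the
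correction $\calE$ depend on the whole section as well as on one of its faces.
This includes the definition of \cite{FV25}, and makes Kim's formula a literal
instance. Lemma~\ref{lm:Segments} then describes the faces that enter the
correction by means of segments.

In Section~\ref{sec:Geometry} we turn to a connected split matroid. The affine
functions $\ell_F$ that define its cuts satisfy $\ell_F+\ell_G\le0$ on the
hypersimplex. From this we deduce Proposition~\ref{prop:Blocking}, the main step
of the proof.

Section~\ref{sec:Formula} sums that proposition over the faces of a section,
which gives the main theorem of \cite{FV25}. To state it, say that a pair
$(F,G)$ of distinct proper cyclic flats is \emph{modular} if
$\rk F+\rk G=\rk(F\cup G)+\rk(F\cap G)$, and that its \emph{type} is
\[
(a,b;\alpha,\beta)=
\bigl(|F\setminus G|,\ |G\setminus F|;\ \rk F-|F\cap G|,\ \rk G-|F\cap G|\bigr).
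\]

\begin{theorem}[Theorem 1.1 in \cite{FV25}]
\label{thm:Main}
Let $\Psi$ be an almost-valuative invariant with correction $\calE$, and fix $k$
and $n$. Let $M$ be a connected split matroid of rank $k$ on $n$ elements, with
$\pZ(M)=\{F_1,\dots,F_m\}$. Then
\begin{equation}
\label{eq:Main}
\Psi(M)=\Psi(\Delta_{k,n})
+\sum_{F\in\pZ(M)}\bigl(\Psi(\Lambda^F_M)-\Psi(\Delta_{k,n})\bigr)
-\sum_{(F,G)\in\MP(M)}W_{F,G},
\end{equation}
where $\MP(M)$ consists of the modular pairs $(F_i,F_j)$ with $i<j$, and
\begin{align*}
\calS(F,G)&=\{\sigma\in\calT_{H_G}(\Delta_{k,n}) : \sigma\cap H_G\subset H_F\},\\
W_{F,G}&=\sum_{\sigma\in\calS(F,G)}\calE(\sigma\cap H_G,\ \Delta_{k,n}\cap H_G).
\end{align*}
For a modular pair, $W_{F,G}$ equals $W_{G,F}$ and depends only on the type
$\rr$ of $(F,G)$. Writing it as $W(\rr)$, we have
\begin{equation}
\label{eq:Counts}
\Psi(M)=\Psi(\Delta_{k,n})
+\sum_{0<r<h<n}\lambda(r,h)\bigl(\Psi(\Lambda^{r,h}_{k,n})-\Psi(\Delta_{k,n})\bigr)
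-\sum_{\rr}\mu(\rr)\,W(\rr).
\end{equation}
In this formula $\lambda(r,h)$ counts the proper cyclic flats of rank $r$ and
size $h$, and $\mu(\rr)$ counts the unordered modular pairs having type $\rr$ in
some order. The index $\rr=(a,b;\alpha,\beta)$ is subject to $0<\alpha<a<n$,
$0<\beta<b<n$ and $(\alpha,a)\le_{\mathrm{lex}}(\beta,b)$.
\end{theorem}

Section~\ref{sec:Applications}, which is not needed for the proof, specializes
the theorem to the $f$-vector and the \texttt{cd}-index, and explains when
$W(\rr)$ is also independent of $k$ and $n$.

\subsection*{Notation}
Our conventions are as follows; see \cite{Oxl11,Zie95} for the basic notions.
\begin{itemize}
\item $M$ has rank $k$ and ground set $E$, with $|E|=n$. For $S\subset E$ and
  $x\in\RR^E$, we put $x(S)=\sum_{i\in S}x_i$, and $\e_S$ is the indicator vector
  of $S$.
\item $\Delta=\Delta_{k,n}=\{x\in[0,1]^E : x(E)=k\}$, and $\Psi(M)$ means
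  $\Psi(\scrP(M))$.
\item $\pZ(M)$ is the set of \emph{proper} cyclic flats, i.e.~those other than
  $\varnothing$ and $E$.
\item For $F\in\pZ(M)$ we put $\ell_F(x)=x(F)-\rk F$. The sets $H_F$, $H_F^+$,
  $H_F^-$ are given by $\ell_F=0$, $\ell_F\ge0$, $\ell_F\le0$, respectively.
\item $\Lambda^F_M$ is the cuspidal matroid with polytope $\Delta\cap H_F^-$. Its
  isomorphism class is $\Lambda^{r,h}_{k,n}$, where $r=\rk F$ and $h=|F|$.
\item A hyperplane $H$ \emph{cuts} a polytope if the polytope has points strictly
  on both sides of $H$. The proper faces of $P$ that are cut by $H$ form the set
  $\calT_H(P)$.
\item $x_\tau\in\relint\tau$ is the average of the vertices of a non-empty
  polytope $\tau$.
\end{itemize}

\section{Cutting a polytope by a hyperplane}
\label{sec:Cutting}

\subsection{Hyperplane-cut formulas}
An \emph{invariant} is a function from matroid base polytopes to an abelian
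group that takes the same value on isomorphic matroids.

\begin{definition}
\label{def:AlmostValuative}
An invariant $\Psi$ is \emph{almost-valuative} with \emph{correction} $\calE$ if
there is a function $\calK$ with the following property. Whenever a hyperplane
$H$ cuts a matroid polytope $P$ into two matroid polytopes, with section
$Q=P\cap H$, we have
\begin{equation}
\label{eq:Cut}
\Psi(P)=\Psi(P\cap H^+)+\Psi(P\cap H^-)-\calK(Q)
-\sum_{\sigma\in\calT_H(P)}\calE(\sigma\cap H,\,Q).
\end{equation}
\end{definition}

Definition 5.7 of \cite{FV25} is the case in which the values lie in a ring,
$\calK(Q)=\Psi(Q)\cdot K$ for a constant $K$, and $\calE$ ignores its second
argument. We assume no invariance of $\calK$ or $\calE$.

\begin{example}
\label{ex:Invariants}
Kim's formula \cite[Theorem 3.2]{Kim10} states that the \texttt{cd}-index
satisfies Equation~\eqref{eq:Cut} for all polytopes, with
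\[
\calK(Q)=\Psi_{cd}(Q)\cdot c,\qquad
\calE(\tau,Q)=\Psi_{cd}(\tau)\cdot d\cdot\Psi_{cd}(Q/\tau).
\]
The face figure $Q/\tau$ is a polytope whose face lattice is the interval
$[\tau,Q]$.

For the polynomial $\Psi_f(P)=\sum_{i\ge0}f_it^i$, note that $H$ replaces each
face that it cuts, $P$ included, by two faces of the same dimension and one of
dimension one less. So Equation~\eqref{eq:Cut} holds with
$\calE(\tau,Q)=(1+t)t^{\dim\tau}$ and $\calK(Q)=\Psi_f(Q)+(1+t)t^{\dim Q}$;
compare \cite[Lemma 5.9]{FV25}.
\end{example}

\subsection{Segments detect the faces that are cut}
We say that a polytope $P$ \emph{crosses} a hyperplane $H$ at a point $x\in H$ if
$x$ is the midpoint of a segment that is contained in $P$ but not in $H$. Since
the segment can be shrunk, this depends only on $P$ near $x$.

\begin{lemma}
\label{lm:Segments}
Let $H$ cut a polytope $P$. The map $\sigma\mapsto\sigma\cap H$ is a bijection
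from $\calT_H(P)$ to the set of non-empty proper faces $\tau$ of $P\cap H$ such
that $P$ crosses $H$ at $x_\tau$.
\end{lemma}

\begin{proof}
Take $x\in P\cap H$, and let $\sigma$ be the unique face of $P$ with
$x\in\relint\sigma$. The segments in $P$ with midpoint $x$ lie in $\sigma$, and
they point in all directions parallel to $\sigma$. Hence $P$ crosses $H$ at $x$
exactly when $\sigma\not\subset H$, that is, when $H$ cuts $\sigma$.
For any face $\sigma$ cut by $H$, the set $(\relint\sigma)\cap H$ is non-empty
and is the relative interior of the face $\sigma\cap H$ of $P\cap H$. So these
relative interiors partition the set of crossing points. Discarding $\sigma=P$
gives the claim.
\end{proof}

Thus the sum in Equation~\eqref{eq:Cut} runs over faces of the section $Q$, and
$P$ enters it only through a local test at each point $x_\tau$.

\section{The cuts of a connected split matroid}
\label{sec:Geometry}

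\subsection{Matroid polytopes}
We use two classical facts. First, a polytope whose vertices are vertices of
$\Delta$ is a matroid polytope if and only if each of its edges is parallel to
some $\e_i-\e_j$ \cite[Theorem 4.1]{GGMS87}. Second, $\scrP(M)$ is defined inside
$\Delta$ by the inequalities $x(S)\le\rk S$ \cite{Edm70}. On $\Delta$, such an
inequality only gets stronger when we replace $S$ by its closure, or remove from
$S$ the coloops of $M|S$. So the proper cyclic flats suffice. In other words, the
polytopes
\[
P_\calA=\{x\in\Delta : \ell_F(x)\le0\text{ for all }F\in\calA\},
\qquad \calA\subset\pZ(M),
\]
interpolate between $P_\varnothing=\Delta$ and $P_{\pZ(M)}=\scrP(M)$.

A connected matroid is \emph{split} when its proper cyclic flats are pairwise
incomparable; for the equivalence with the other definitions, see
\cite[Theorem 11]{BKSYY23} and \cite[Section 4]{FS24}. From now on $M$ is
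connected and split. Every $F\in\pZ(M)$ satisfies $0<\rk F<\min(k,|F|)$.

\subsection{One inequality for each pair of cuts}
The rank estimate in the next proof is the compatibility condition of
\cite[Proposition 14]{JS17}. It is also used in \cite[Lemma 2.4]{FS25} and
\cite[Lemma 4.2]{FV25}.

\begin{lemma}
\label{lm:Inequality}
Distinct $F,G\in\pZ(M)$ satisfy
\begin{equation}
\label{eq:Key}
\ell_F(x)+\ell_G(x)\le0\qquad\text{for all }x\in\Delta.
\end{equation}
Equality holds at $x$ if and only if $(F,G)$ is modular, $x_i=1$ for
$i\in F\cap G$, and $x_i=0$ for $i\notin F\cup G$. The pair is modular if and only
if $\rk F+\rk G=k+|F\cap G|$.
\end{lemma}

\begin{proof}
The closure of $F\cup G$ is a cyclic flat strictly above $F$, so it is $E$. The
closure of a circuit in $F\cap G$ would be a proper cyclic flat strictly below
$F$, so $F\cap G$ is independent. All three statements now follow from
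\begin{align*}
x(F)+x(G)=x(F\cup G)+x(F\cap G)&\le k+|F\cap G|\\
&=\rk(F\cup G)+\rk(F\cap G)\le\rk F+\rk G.\qedhere
\end{align*}
\end{proof}

\subsection{The cuts can be made one at a time}
We must check that Equation~\eqref{eq:Cut} applies to the polytopes $P_\calA$.
This is known from the theory of relaxations \cite{FS24}, but a direct argument
is short.

\begin{lemma}
\label{lm:OneAtATime}
Every $P_\calA$ is a matroid polytope. If $G\in\pZ(M)\setminus\calA$, then $H_G$
cuts $P_\calA$ into the matroid polytopes $P_{\calA\cup\{G\}}$ and
$\Delta\cap H_G^+$, with section $\Delta\cap H_G$.
\end{lemma}

\begin{proof}
The function $\ell_G$ is integral on the vertices of $\Delta$ and changes by at
most $1$ along an edge. So $H_G$ cuts no edge of $\Delta$, and hence no $2$-face,
as these are triangles. Therefore the vertices and edges of the \emph{cap}
$\Delta\cap H_G^+$ are vertices and edges of $\Delta$, and the cap is a matroid
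polytope.

By \eqref{eq:Key}, the cap of each $G\notin\calA$ lies in $P_\calA$. This
identifies the two halves and the section. It also shows that $P_\calA$ is the
union of $\scrP(M)$ and these caps. Each vertex of $P_\calA$ is a vertex of one of
these pieces, and each edge contains an edge of one of them. So $P_\calA$ is a
matroid polytope.

Finally, $\ell_G$ is positive somewhere on the cap because $\rk G<\min(k,|G|)$.
It is negative somewhere on $\scrP(M)$, since otherwise every basis would meet $G$
in $\rk G$ elements and $M$ would be disconnected.
\end{proof}

\subsection{A crossing is blocked by at most one cut}
We come to the main step. Passing from a point to the opposite end of a segment is
an idea that also appears in \cite[Lemma 4.5]{FV25}, and the last sentence of the
proof has a counterpart in the proof of \cite[Theorem 2.5]{FS25}.

\begin{proposition}
\label{prop:Blocking}
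Let $G\in\pZ(M)\setminus\calA$, and suppose that $\Delta$ crosses $H_G$ at $x$.
\begin{enumerate}
\item If $x$ lies on no $H_F$ with $F\in\calA$, then $P_\calA$ crosses $H_G$ at
  $x$.
\item Otherwise $P_\calA$ does not cross $H_G$ at $x$, and $x\in H_F$ for exactly
  one $F\in\calA$.
\end{enumerate}
\end{proposition}

\begin{proof}
In the first case \eqref{eq:Key} gives $\ell_F(x)<0$ for all $F\in\calA$, so
$P_\calA$ and $\Delta$ agree near $x$.

Now let $x\in H_F$ with $F\in\calA$. Take any segment $[p,q]\subset\Delta$ with
midpoint $x$ that is not contained in $H_G$, labelled so that $\ell_G(p)>0$. By
\eqref{eq:Key},
\[
\ell_F(q)=-\ell_F(p)\ge\ell_G(p)>0.
\]
Thus $q\notin P_\calA$, and $P_\calA$ does not cross $H_G$ at $x$. A second flat
$F'\in\calA$ with $x\in H_{F'}$ would give $\ell_{F'}(q)>0$ for the same point
$q$, against \eqref{eq:Key} for $F$ and $F'$.
\end{proof}

\begin{example}
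Let $M$ be the rank-$3$ matroid on $\{1,\dots,6\}$ with non-bases $F=123$, $G=145$
and $F'=246$. The hyperplane $H_G$ cuts the octahedral face $\{x_1=1,\ x_6=0\}$ of
$\Delta_{3,6}$ along a square $\tau$. The centre
$x_\tau=(1,\frac12,\frac12,\frac12,\frac12,0)$ is the midpoint of $p=\e_{145}$ and
$q=\e_{123}$. It lies on $H_F$ but not on $H_{F'}$, and $F$ is the flat whose cut
removes $q$.

On the other hand, the vertex $\e_{124}$ of $\tau$ lies on all three hyperplanes.
So it matters that we test $\tau$ at a relative interior point. For the same
reason, \cite[Proposition 4.7]{FV25} on triple intersections should be read as a
statement about $\relint\tau$.
\end{example}

\section{The formula and its error terms}
\label{sec:Formula}

\subsection{Adding one cut}
Let $\Psi$ be almost-valuative. The definition of $W_{F,G}$ in
Theorem~\ref{thm:Main} makes sense for any distinct $F,G\in\pZ(M)$, and we use it
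in that generality.

\begin{proposition}
\label{prop:OneCut}
For $\calA\subset\pZ(M)$ and $G\in\pZ(M)\setminus\calA$,
\begin{equation}
\label{eq:Step}
\Psi(P_{\calA\cup\{G\}})-\Psi(P_\calA)
=\Psi(\Lambda^G_M)-\Psi(\Delta)-\sum_{F\in\calA}W_{F,G}.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lm:OneAtATime}, Equation~\eqref{eq:Cut} applies to the cuts of
$\Delta$ and of $P_\calA$ by $H_G$. They have the same positive half and the same
section $Q=\Delta\cap H_G$. After subtracting the two equations, it remains to see
that
\[
\sum_{\sigma\in\calT_{H_G}(\Delta)}\calE(\sigma\cap H_G,Q)
-\sum_{\sigma\in\calT_{H_G}(P_\calA)}\calE(\sigma\cap H_G,Q)
=\sum_{F\in\calA}W_{F,G}.
\]
By Lemma~\ref{lm:Segments} and the inclusion $P_\calA\subset\Delta$, the left side
is the sum of $\calE(\tau,Q)$ over those $\tau=\sigma\cap H_G$, with
$\sigma\in\calT_{H_G}(\Delta)$, for which $P_\calA$ does not cross $H_G$ at
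$x_\tau$. By Proposition~\ref{prop:Blocking}, this happens exactly when
$x_\tau\in H_F$ for some $F\in\calA$, and that $F$ is unique. Since $\ell_F\le0$ on
$Q$, the condition $x_\tau\in H_F$ means that $\tau\subset H_F$, i.e.~that
$\sigma\in\calS(F,G)$.
\end{proof}

\subsection{All cuts, and the case of two cuts}
Both halves of the theorem come from Equation~\eqref{eq:Step}.

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Take $\calA=\{F_1,\dots,F_{j-1}\}$ and $G=F_j$ in \eqref{eq:Step}, and sum over
$j$. The left side telescopes to $\Psi(M)-\Psi(\Delta)$. If $(F,G)$ is not
modular, then $\Delta\cap H_F\cap H_G$ is empty by Lemma~\ref{lm:Inequality}, so
$W_{F,G}=0$. This proves Equation~\eqref{eq:Main}.

Next take $\calA=\{F\}$ in \eqref{eq:Step}. We get
\begin{equation}
\label{eq:FourTerms}
W_{F,G}=\Psi(P_{\{F\}})+\Psi(P_{\{G\}})-\Psi(P_\varnothing)-\Psi(P_{\{F,G\}}),
\end{equation}
which is symmetric in $F$ and $G$. For a modular pair of type
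$(a,b;\alpha,\beta)$, the relation $\rk F+\rk G=k+|F\cap G|$ gives
\begin{equation}
\label{eq:Type}
|F\cap G|=k-\alpha-\beta,\qquad \rk F=k-\beta,\qquad \rk G=k-\alpha.
\end{equation}
So the type determines both ranks, and the sizes of the four parts into which $F$
and $G$ divide $E$. Hence two modular pairs of the same type, possibly in different
matroids of rank $k$ on $n$ elements, are related by a bijection of ground sets
that matches the four polytopes in \eqref{eq:FourTerms}. As $\Psi$ is an
invariant, they have the same error term.

Finally, $\alpha=k-\rk G>0$, $a-\alpha=|F|-\rk F>0$ and $a\le|F|<n$, and likewise
for $\beta$ and $b$. By symmetry we may order each modular pair so that
$(\alpha,a)\le_{\mathrm{lex}}(\beta,b)$. Collecting equal terms in \eqref{eq:Main}
now gives \eqref{eq:Counts}.
\end{proof}

\begin{remark}
For the $f$-vector, Equation~\eqref{eq:FourTerms} corresponds to
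\cite[Lemma 2.4]{FS25}.
\end{remark}

\section{Applications and further directions}
\label{sec:Applications}

\subsection{The error lives in a smaller hypersimplex}
In Theorem~\ref{thm:Main} the numbers $k$ and $n$ are fixed. This cannot be
avoided, since multiplying $\Psi$, $\calK$ and $\calE$ by an integer-valued
function of $k$ and $n$ preserves Equation~\eqref{eq:Cut}. However, the set that
indexes $W_{F,G}$ does not depend on them.

\begin{proposition}
\label{prop:Small}
Let $(F,G)$ be a modular pair of type $(a,b;\alpha,\beta)$. Let $D$ be the face of
$\Delta$ where $x_i=1$ for $i\in F\cap G$ and $x_i=0$ for $i\notin F\cup G$. Then
$\calS(F,G)$ is the set of faces of $D$, including $D$, that are cut by $H_G$.
Forgetting the constant coordinates turns $D$ into $\Delta_{\alpha+\beta,a+b}$,
and the equation of $H_G$ into $x(G\setminus F)=\beta$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lm:Inequality}, $D$ is the zero set of $\ell_F+\ell_G$ in $\Delta$.
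It is a proper face, because $\ell_F+\ell_G\le\ell_G$ on $\scrP(M)$ and $\ell_G$ is
negative somewhere there. For a face $\sigma$ of $\Delta$ cut by $H_G$, the
condition $\sigma\cap H_G\subset H_F$ says that $\sigma\cap H_G\subset D$. Since
$H_G$ meets $\relint\sigma$, this amounts to $\sigma\subset D$. The last statement
follows from \eqref{eq:Type}.
\end{proof}

In particular, if $\calE(\tau,Q)$ depends only on $\tau$, up to relabelling and up
to adding loops and coloops, then $W(\rr)$ is independent of both $k$ and $n$.

\subsection{\texorpdfstring{The $f$-vector and the \texttt{cd}-index}
{The f-vector and the cd-index}}
For the $f$-vector, Proposition~\ref{prop:Small} and Example~\ref{ex:Invariants}
give
\[
W(\rr)=\Psi_f(D\cap H_G^+)+\Psi_f(D\cap H_G^-)-\Psi_f(D\cap H_G)-\Psi_f(D).
\]
This is the polynomial $w_{\alpha,\beta,a,b}(t)$ of \cite{FS25}, so
Equation~\eqref{eq:Counts} becomes \cite[Theorem 2.5]{FS25}.

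For the \texttt{cd}-index, Theorem~\ref{thm:Main} becomes
\cite[Theorems 5.1 and 5.5]{FV25}. Let $\sigma\in\calS(F,G)$. Every face of
$\Delta$ above $\sigma$ is cut by $H_G$, so intersecting with $H_G$ identifies the
intervals $[\sigma,\Delta]$ and $[\sigma\cap H_G,\Delta\cap H_G]$. The first is a
Boolean lattice: since $\dim\sigma\ge1$, its elements correspond to the subsets of
the $n-1-\dim\sigma$ coordinates that are constant on $\sigma$. Hence
\[
W(\rr)=\sum_{\sigma\in\calS(F,G)}
\Psi_{cd}(\sigma\cap H_G)\cdot d\cdot\Psi_{cd}(\Delta_{1,\,n-1-\dim\sigma}),
\]
which depends on $n$ but not on $k$. For a sparse paving matroid, every modular
pair has type $(2,2;1,1)$. Then $D$ is an octahedron, none of its proper faces is
cut, and its section is a square. We obtain
$W=(c^2+2d)\cdot d\cdot\Psi_{cd}(\Delta_{1,n-4})$, in agreement with
\cite[Section 6.1]{FV25}.

\subsection{Overlapping cuts}
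Lemma~\ref{lm:Segments} holds for every polytope, whereas
Lemma~\ref{lm:OneAtATime} and Proposition~\ref{prop:Blocking} rely on
Inequality~\eqref{eq:Key}, which fails for nested cyclic flats. Faustini and
Vargas ask which data of an arbitrary matroid determine the \texttt{cd}-index of
its polytope. The following is a local version of their question.

\begin{question}
Let $M$ be any connected matroid, let $G\in\pZ(M)\setminus\calA$, and let
$x\in P_\calA\cap H_G$. Is there an inclusion-exclusion formula, over the flats
$F\in\calA$ with $x\in H_F$ and with coefficients read from the lattice of cyclic
flats, that decides whether $P_\calA$ crosses $H_G$ at $x$?
\end{question}

\end{document}
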